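\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\ga{\alpha}
\newcommand\go{\omega}
\newcommand\bd{\mathbf d}
\newcommand\one{\mathbf 1}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\kgr{\mathcal K_{\mathrm{gr}}}

\begin{document}
\title{Large cliques in a random graph with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the uniformly random graph with a given degree sequence, and
the greedy algorithm that builds a clique by scanning the vertices in
order of decreasing degree. We prove that whenever the largest clique is
large, the algorithm whp finds a clique of at least $1/2-o(1)$ times its
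size. No assumption is made on the degrees. Hence the largest clique, and
the largest independent set, can be approximated within a factor $2+\eps$
in polynomial time for every degree sequence. The constant $2$ is best
possible for this algorithm, and lowering it by any polynomial time
algorithm would solve Karp's problem for $G(n,1/2)$.
\end{abstract}

\maketitle

\section{Introduction}

The largest clique in $G(n,1/2)$ has about $2\log_2n$ vertices, and the
greedy algorithm finds a clique of half this size \cite{BE,GM}.
Karp \cite{Karp} asked in 1976 whether any polynomial time algorithm does
better; the question is still open. Janson, {\L}uczak and Norros
\cite{JLN} found that unequal degrees can change the picture. In a
Poissonian power-law graph with infinite variance, the greedy algorithm
started from the vertices of largest degree is asymptotically optimal.
They also pointed out that their estimates depend on the model and not
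only on the degrees: in the variant that is uniformly distributed given
its degree sequence, the clique number has a different exponent. This
raises the question of how well a large clique can be found when nothing
but the degrees is prescribed.

We show (Theorem~\ref{T1}) that the factor $2$ is universal. For
\emph{every} degree sequence, the greedy algorithm of \cite{JLN} finds at
least about half of a largest clique of the uniformly random graph with
these degrees, unless that clique has bounded size. The graph may be
sparse, dense or nearly complete, and the degrees may be spread over any
number of scales. Thus the greedy clique determines the clique number up
to a factor $2$, and there is a polynomial time $(2+\eps)$-approximation
for all degree sequences at once (Corollary~\ref{Calg}).

The factor $2$ was known for homogeneous models, such as $G(n,p)$ and
random regular graphs of large constant degree \cite{FL,Wor}. For sparse
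irregular sequences satisfying moment conditions, the sizes of greedy
independent sets were computed by Brightwell, Janson and Luczak \cite{BJL}
and by Bermolen, Jonckheere, Larroca and S\'aenz \cite{BJLS}. Jonckheere
and S\'aenz \cite{JS} gave conditions under which a minimum degree
algorithm is optimal. Cliques in inhomogeneous graphs with independent
edges are studied in \cite{BCH,DHM}. Precise estimates of subgraph
probabilities for given degrees, such as those of Gao and Ohapkin
\cite{GO}, need conditions on the degrees. The comparison with independent
edges in \cite{Meh} covers general sequences, but it loses a factor at
least exponential in $n$, which is too much for our purpose. Some other
questions, such as the existence of a giant component \cite{JPRR}, have
been answered for essentially all degree sequences. We know of no earlier
result of this generality for cliques.

\section{The model and the results}

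Let $\bd=(d_1,\dots,d_n)$ be the degree sequence of some simple graph, and
let $G(\bd)$ be chosen uniformly among the simple graphs on
$[n]=\{1,\dots,n\}$ with these degrees. We write $\go(G)$ for the size of
a largest clique in $G$, and whp for `with probability tending to $1$'.

Order the vertices by decreasing degree, breaking ties by their labels.
Go through them in this order, and select a vertex if it is adjacent to
all vertices selected before. As in \cite{JLN}, the resulting \emph{greedy
clique} is denoted by $\kgr$.

\begin{theorem}\label{T1}
For every $\eps>0$ there exists $k_0$ such that, for every $n$ and every
degree sequence $\bd$ on $n$ vertices,
\[
\P\Bigl(\go(G(\bd))\le\max\bigl\{k_0,\ (2+\eps)|\kgr|\bigr\}\Bigr)\ge1-\eps .
\]
\end{theorem}

Since $k_0$ does not depend on $\bd$, we may condition on a random degree
sequence.

\begin{corollary}\label{Cmix}
Let $G_n$ be a random graph on $[n]$ in which graphs with the same degree
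sequence are equally likely. If $\go(G_n)\to\infty$ in probability, then
\[
|\kgr|\le\go(G_n)\le(2+o_{\mathrm p}(1))|\kgr| .
\]
\end{corollary}

This covers $G(n,p)$, $G(n,m)$, random regular graphs, and the
configuration model conditioned to be simple. It also covers the
generalized random graph, or $\beta$-model \cite{BDM,CDS}, with edge
probabilities $x_ix_j/(1+x_ix_j)$ and arbitrary weights $x_i$.

Cliques with at most $k_0$ vertices can be found by exhaustive search, and
the complement of $G(\bd)$ is again a uniformly random graph with given
degrees. This yields the following.

\begin{corollary}\label{Calg}
For every $\eps>0$ there is a polynomial time algorithm which, for every
$\bd$, with probability at least $1-\eps$ finds in $G(\bd)$ a clique of
size at least $\go(G(\bd))/(2+\eps)$. The same is true for independent
sets.
\end{corollary}

The constant $2$ in Theorem~\ref{T1} is sharp. Indeed, let $G$ be the
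complement of a random $r$-regular graph, with $r$ large and fixed. Then
whp $|\kgr|=(1+o_r(1))n\log r/r$ by \cite{Wor}, while
$\go(G)=(2+o_r(1))n\log r/r$ by \cite{FL}. Moreover, an algorithm with a
constant below $2$ in Corollary~\ref{Calg} would find cliques of size
$(1+c)\log_2n$ in $G(n,1/2)$, for some $c>0$.

Let us describe the idea of the proof. Suppose for a moment that the edges
are independent, with probabilities $e^{-L(u,v)}$, where $L$ increases in
both arguments. If $\kgr$ has at most $k$ vertices, then it must exclude
most candidates, so $\sum_{w\in\kgr,\,w<v}L(w,v)$ is at least about
$\log(v/k)$. If a clique is more than twice as large as $\kgr$, then an
initial segment $S$ of it can be assigned, more than two to one, to
earlier vertices of $\kgr$. By monotonicity, the sum of $L$ over the pairs
in $S$ then exceeds $\sum_{v\in S}\log(v/k)$, which is the entropy of $S$.
So there is no such clique.

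In $G(\bd)$ the edges are dependent and their probabilities are unknown.
We replace $L$ by densities \emph{observed in the graph itself}, and prove
both halves of the argument by switchings (Sections~\ref{Ssw}
and~\ref{Slate}). This loses a constant factor per vertex, which matters
only for the first $O(\go)$ vertices. These are treated in
Section~\ref{Searly}, and the two ranges are combined in
Section~\ref{Sproof}.

\section{Three lemmas on switchings}\label{Ssw}

We relabel so that $d_1\ge\dots\ge d_n$, and from now on we work in the
\emph{complement} $H$ of $G(\bd)$. Thus $H$ is uniform with nondecreasing
degrees, its independence number is $\ga=\go(G(\bd))$, and $v\in\kgr$ if
and only if $v$ has no neighbour in $\kgr\cap[v-1]$. We write $u\sim v$
for adjacency in $H$, $\Gamma(u)$ for the neighbourhood of $u$, and $H[x]$
for the subgraph induced by $[x]$. Put
\[
d_R(u)=|\Gamma(u)\cap R|,\qquad g(x)=|\kgr\cap[x]| .
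\]

For $x<y$ let $\Delta_{xy}=(\Gamma(x)\triangle\Gamma(y))\setminus\{x,y\}$.
Let $a_{xy}$ and $b_{xy}$ be the numbers of its elements adjacent to $x$
and to $y$, respectively. The order of the degrees gives $a_{xy}\le
b_{xy}$. Let $\cF_{xy}$ be the $\sigma$-field which records all of $H$
except how $\Delta_{xy}$ is divided between $x$ and $y$. Given $\cF_{xy}$,
the part of $x$ is a uniformly random subset of size $a_{xy}$. (Resampling
this subset is the `Curveball' trade \cite{CBS,Ver}.) Changing edges at
two vertices changes $\ga$ by at most $2$. Hence, for $Y\ge0$,
\begin{equation}\label{loc}
\E(Y\mid\cF_{xy})\le c\quad\Longrightarrow\quad
\E(Y;\,\ga=k)\le c\,\P(|\ga-k|\le2).
\end{equation}
The last probabilities sum over $k$ to at most $5$. This allows us to use
Markov's inequality for all values of $\ga$ simultaneously.

\begin{lemma}\label{Lcomp}
Let $x<y$, $R\subseteq[n]$ and $\eps>0$. Put $D=|\Delta_{xy}\cap R|$ and
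$Z=(d_R(x)-d_R(y)-\eps D-1)_+$. Then $\P(Z>z\mid\cF_{xy})\le e^{-2\eps z}$
for $z\ge0$.
\end{lemma}

\begin{proof}
We have $d_R(x)-d_R(y)\le2Y-D+1$, where $Y$ is conditionally
hypergeometric, with $D$ draws and mean at most $D/2$. For $D>0$,
Hoeffding's inequality \cite{Hoe} gives the bound $\exp(-(\eps
D+z)^2/2D)\le e^{-2\eps z}$. For $D=0$ we have $Z=0$.
\end{proof}

Let $x<y$ and $u\notin\{x,y\}$, and suppose that $u\sim x$ and $u\not\sim
y$. For each of the $b_{xy}\ge1$ vertices $z\in\Delta_{xy}\cap\Gamma(y)$,
let $H^z$ be obtained by replacing the edges $ux,zy$ by $uy,zx$. We call
this an $(x,y,u)$-\emph{switching}; the method goes back to McKay
\cite{McK}.

\begin{lemma}\label{Lsw}
For every function $F\ge0$,
\[
\E\Bigl(\frac1{b_{xy}}\sum_zF(H^z);\ u\sim x,\ u\not\sim y\Bigr)
\le\E\bigl(F(H);\ u\not\sim x,\ u\sim y\bigr).
\]
\end{lemma}

\begin{proof}
A switching preserves the degrees, $a_{xy}$ and $b_{xy}$. Each graph
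arises from at most $a_{xy}\le b_{xy}$ pairs $(H,z)$.
\end{proof}

A \emph{reference set} is a set $R\subseteq[n]$, possibly empty, together
with a number $\kappa>0$. We define
\begin{equation}\label{L}
L_R(u)=-\log\Bigl(1-\frac{d_R(u)}{|R|+\kappa}\Bigr).
\end{equation}
The next lemma is our substitute for the probability that a set is
independent.

\begin{lemma}\label{Lfm}
Let $0<\eps<1$, and let $S$ be a set of at most $k$ vertices. For each
pair $u<v$ in $S$, let $R_{uv},R'_{uv}\subseteq[v-1]$ be reference sets
with $\kappa\ge2k/\eps$. Then
\[
\E\Bigl(\exp\Bigl\{\frac{1-\eps}2\sum_{u<v}
\bigl(L_{R_{uv}}(u)+L_{R'_{uv}}(u)\bigr)\Bigr\};\ S\text{ is independent}\Bigr)\le1 .
\]
\end{lemma}

\begin{proof}
When $S$ is independent, deleting $S$ from the reference sets can only
increase the exponent. So we assume that they are disjoint from $S$. Let
\[
o_R(u)=e^{L_R(u)}-1=\frac{d_R(u)}{|R|-d_R(u)+\kappa},\qquad
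f_{uv}=1+\frac{1-\eps}2\bigl(o_{R_{uv}}(u)+o_{R'_{uv}}(u)\bigr).
\]
By the weighted AM--GM inequality, the exponential is at most $\prod
f_{uv}$. For a set $F$ of pairs in $S$, put $Z_F=\prod_{uv\in
F}f_{uv}\one\{u\not\sim v\}$. It suffices to show that $\E Z_F$ does not
increase when a new pair $u<v$ is added to $F$. This follows if, for
$R=R_{uv}$ and for $R=R'_{uv}$,
\begin{equation}\label{fm1}
(1-\eps)\E\bigl(Z_F\,o_R(u);\ u\not\sim v\bigr)\le\E(Z_F;\ u\sim v).
\end{equation}

Consider an $(x,v,u)$-switching with $x\in R$. It creates the edges $uv$
and $zx$, neither of which lies in $F$, and it lowers $d_R(u)$ by $1$.
Only two vertices of $S$ have their edges to the complement of $S$
changed, each in one edge. A change of $1$ in a degree changes a factor
$f$ by a ratio of at most $1+1/\kappa\le e^{\eps/2k}$. Hence $Z_F(H)\le
e^\eps Z_F(H^z)$, and Lemma~\ref{Lsw} gives
\begin{align*}
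\E\bigl(Z_F\,o_R(u);\ u\not\sim v\bigr)
&=\sum_{x\in R}\E\Bigl(\frac{Z_F}{|R|-d_R(u)+\kappa};\ u\sim x,\ u\not\sim v\Bigr)\\
&\le e^\eps\sum_{x\in R}\E\Bigl(\frac{Z_F}{|R|-d_R(u)-1+\kappa};\ u\not\sim x,\ u\sim v\Bigr)\\
&\le e^\eps\,\E(Z_F;\ u\sim v).
\end{align*}
Since $(1-\eps)e^\eps\le1$, this proves \eqref{fm1}.
\end{proof}

\section{The first $O(\ga)$ vertices (bounded degrees)}\label{Searly}

The aim of this section is the following.

\begin{lemma}\label{Learly}
For every $\delta\in(0,1)$ and $K\ge1$ there exists $k_0$ such that, for
every $\bd$, with probability at least $1-\delta$ either $\ga<k_0$ or
\[
\ga(H[x])\le2g(x)+\delta\ga\qquad\text{for all }x\le\min(n,K\ga).
\]
\end{lemma}

We shall use the configuration model for an initial segment $H[N]$. Its
degrees $c_1,\dots,c_N$ need not be increasing, so we first find what they
inherit from the degrees of $H$. For an interval $I\subseteq[N]$, let
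$f_I$ be the empirical distribution of $(c_j)_{j\in I}$. Call the sequence
$p$-\emph{regular} if
\begin{align}
(a+1)f_I(a+1)f_J(b-1)&\le b\,f_I(a)f_J(b)+1/p,\label{reg1}\\
f_I((a,\infty))&\le f_J((a,\infty))+1/p\label{reg2}
\end{align}
whenever $0\le a\le p$, $1\le b\le a+1$, and $I$ precedes $J$ in the
partition of $[N]$ into $2^q$ equal intervals (up to rounding), for some
$q\le p$.

\begin{lemma}\label{Lreg}
For every $p$ there is $c>0$ such that, for all large $N$ and all $\bd$
with $n\ge N$, the degree sequence of $H[N]$ is $p$-regular with
probability at least $1-e^{-cN}$.
\end{lemma}

\begin{proof}
Let $i<j\le N$ and condition on $\cF_{ij}$. Then $c_i=c_0+Y$ and
$c_j=c_0+D-Y$, where $c_0$ and $D=|\Delta_{ij}\cap[N]|$ are fixed and $Y$
is hypergeometric. The probabilities $P_s$ of $Y=s$ satisfy
\[
(s+1)(b_{ij}-D+s+1)P_{s+1}=(D-s)(a_{ij}-s)P_s .
\]
Suppose that $D-s\le s+1$ and $P_{s+1}>0$. Then $1\le a_{ij}-s\le
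b_{ij}-D+s+1$, so $(s+1)P_{s+1}\le(D-s)P_s$, and in particular $P_{s+1}\le
P_s$. Thus $(c_0+s+1)P_{s+1}\le(c_0+D-s)P_s$. Also, $Y$ is stochastically
smaller than $D-Y$. Hence $\E(\varphi(c_i,c_j)\mid\cF_{ij})\le0$ for both
of the functions
\[
(a+1)\one\{c_i=a+1,\,c_j=b-1\}-b\one\{c_i=a,\,c_j=b\},\qquad
\one\{c_i>a\}-\one\{c_j>a\}.
\]

We now argue as in Chatterjee \cite{Cha}. Let $V$ be the average of
$\varphi(c_i,c_j)$ over $i\in I$ and $j\in J$. On an atom of $\cF_{ij}$
only $c_i$ and $c_j$ vary, so $V$ varies by $O(1/N)$, with a constant
depending on $p$. Therefore $\E(\varphi(c_i,c_j)e^{tV})\le C(t/N)\E
e^{tV}$ for $t\ge0$. Averaging over $i,j$ and integrating in $t$, we get
$\E e^{tV}\le e^{Ct^2/N}$. So $\P(V>1/p)$ is exponentially small.
\end{proof}

We need one numerical estimate.

\begin{lemma}\label{Lnum}
Let $0<X<1$, and for $0\le s\le1$ put
\[
\xi(s)=\frac{X\log(1-sX)}{\log(1-X^2)},\qquad
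\Phi(s)=\sup_{0<z\le1}\bigl(\log(1+4z)-X/5\bigr)z^{-\xi(s)} .
\]
Then $\int_0^1\Phi(s)\,ds\le2.325$.
\end{lemma}

\begin{proof}
We have $\xi(s)=s\psi(sX)/\psi(X^2)$, where $\psi(z)=-z^{-1}\log(1-z)$ is
increasing. The function $\psi(z)\sqrt{1-z}$ is decreasing, since it
equals $t/\sinh t$ when $1-z=e^{-2t}$. Thus $\xi(s)\le s$ for $s\le X$,
while for $s\ge X$,
\[
\xi(s)\le s\Bigl(\frac{1-X^2}{1-sX}\Bigr)^{1/2}
\le s\Bigl(\frac2{1+\sqrt{1-s^2}}\Bigr)^{1/2}.
\]
Hence $\xi(1/2)\le0.52$, $\xi(3/4)\le0.83$ and
$\xi(1)\le\zeta:=\sqrt{1+X}$.

The function $z^{-\xi}\log(1+4z)$ is unimodal. For $\xi=0.52$ its maximum
is less than $1.62$ (attained at $4z\approx3.43$), and for $\xi=0.83$ it
is less than $2.3$ (attained at $4z\approx0.47$). Also
$\Phi(0)\le\log5<1.62$, and
\[
\Phi(1)\le\sup_{z>0}(4z-X/5)z^{-\zeta}
=4\zeta^{-\zeta}\Bigl(\frac{20}{\zeta+1}\Bigr)^{\zeta-1}<5.9,
\]
because this expression increases on $[1,\sqrt2]$, where it ends at
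$5.88\dots$. Since $\xi$ is convex, so is $\Phi$. The trapezoidal rule
with nodes $0,\frac12,\frac34,1$ therefore bounds the integral by
$\frac58\cdot1.62+\frac14\cdot2.3+\frac18\cdot5.9=2.325$.
\end{proof}

\begin{lemma}\label{Lconf}
For every $\delta,C>0$ there exist $p$ and $N_0$ with the following
property. Let $N\ge N_0$, and let $H'$ be a uniformly random graph with a
$p$-regular degree sequence $c_1,\dots,c_N$ such that $\sum c_j^2\le CN$.
Run the greedy algorithm for independent sets in the order $1,\dots,N$.
Then, with probability at least $1-N^{-2}$, we have
$\ga(H'[x])\le2g(x)+\delta N$ for all $x\le N$.
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples with $p\to\infty$ and
$N\to\infty$. We pass to subsequences freely. Let $M=\sum c_j$, and assume
$M/N\to\mu$. Then $\mu>0$, for otherwise all but $o(N)$ vertices are
isolated and hence selected.

Say that a set $U=U_N\subseteq[N]$ has \emph{profile} $\nu_x(a)$ if, for
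all $a$ and $x_1<x_2$, the number of $j\in U\cap(x_1N,x_2N]$ with $c_j=a$
is $N\int_{x_1}^{x_2}\nu_x(a)\,dx+o(N)$. Profiles exist along
subsequences. Since $\sum c_j^2\le CN$, the size and the total degree of
$U\cap[xN]$, divided by $N$, converge to the corresponding integrals. Let
$f_x(a)$ be the profile of $[N]$. Then $f_x$ is a probability distribution
for a.e.\ $x$, and its mean $w(x)$ satisfies $\int_0^1w=\mu$.

\smallskip\emph{Step 1: the degrees.}
By \eqref{reg2}, we may take each function $x\mapsto f_x((a,\infty))$ to
be nondecreasing. Then $w$ is nondecreasing too. At a point $x$ where all
these functions are continuous, let $I$ and $J$ shrink to $x$ in
\eqref{reg1}. This shows that the sequence $a!f_x(a)$ is log-concave,
without internal zeros. Consequently, $f_x$ minus the Poisson distribution
with mean $w(x)$ has the sign pattern $-,+,-$. So $f_x$ is the smaller of
the two in the convex order (cf.\ Whitt \cite{Whi}), and
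\begin{equation}\label{subpo}
\hat f_x(\theta):=\sum_af_x(a)\theta^a\le e^{w(x)(\theta-1)},\qquad\theta>0.
\end{equation}

\smallskip\emph{Step 2: choice of outcomes.}
Janson \cite{Jan} proved that if $M\to\infty$ and $\sum c_j^2=O(M)$, then
the configuration multigraph is simple with probability bounded away from
$0$. So with probability $\Omega(N^{-2})$ it is simple and violates the
conclusion.

We generate the multigraph with exponential clocks, as in \cite{JL}. Give
each half-edge an independent standard exponential clock. Go through the
vertices in order, and select a vertex if none of its half-edges is paired
yet. In that case, pair each of its free half-edges in turn with the other
free half-edge whose clock is smallest. At the end, pair the remaining
half-edges in the same way.

Let $T_i$ be the clock chosen at the $i$th pairing, and $T_0=0$. The
increments $T_i-T_{i-1}$ are independent and exponential, with rates
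$M-2i+1$. A vertex reached after $i$ pairings is selected if and only if
all its clocks exceed $T_i$. Note also that a fixed set of total degree
$D$ is independent with probability $Q_D=2^D\binom{M/2}D/\binom MD$.
Consider the following statements.
\begin{enumerate}
\item[(a)] For fixed $a$, uniformly in $t$ and in the interval $I$, the
number of $j\in I$ with $c_j=a$ and all clocks above $t$ is
$|I|f_I(a)e^{-at}+o(N)$.
\item[(b)] $T_i=-\frac12\log(1-2i/M)+o(1)$, uniformly for $i/M$ bounded
away from $1/2$.
\item[(c)] Fix a dyadic partition of $[N]$ and an integer $A$, and split
each interval into classes according to $\min(c_j,A)$. Let the classes
have sizes $n_i$. Then every independent set, with $s_i$ vertices in class
$i$ and total degree $D$, satisfies $\sum_i\log\binom{n_i}{s_i}+\log
Q_D\ge-o(N)$.
\end{enumerate}
For any fixed error tolerance, each statement fails with exponentially
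small probability. For (a) and (b) this follows from Chernoff bounds. For
(c) it follows from the first moment, as there are only polynomially many
choices of $(s_i)$ and $D$. By a diagonal argument, we can choose for each
$N$ an outcome which is simple and violates the conclusion, so that the
chosen outcomes satisfy (a)--(c). The rest of the proof is deterministic.

Let $S$ be an independent set witnessing the violation. Let $\nu_x(a)$ and
$\pi_x(a)$ be the profiles of $S$ and of the greedy set, and let $\nu(x)$
and $\pi(x)$ be their sums over $a$. Let $x_*$ maximize
$\int_0^x(\nu-2\pi)$, and replace $S$ by $S\cap[x_*N]$. Then
\begin{equation}\label{cross}
\int_0^{x_*}(\nu-2\pi)>0,\qquad
\int_x^{x_*}(\nu-2\pi)\ge0\quad\text{for }0\le x\le x_*.
\end{equation}

\smallskip\emph{Step 3: the set $S$.}
Put $\sigma=\mu^{-1}\int w\nu$ and $\rho=\mu^{-1}\int\sum_aa\nu_x(a)\,dx$.
Since $S$ is independent, $\rho\le1/2$. Hence $\sigma<1$, because
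$\sigma=1$ would force $\rho=1$. With $h$ the binary entropy function, we
claim that
\begin{equation}\label{ent}
\int_0^{x_*}h(\nu(x))\,dx\ge-\frac\mu2\log(1-\sigma^2).
\end{equation}
We may assume $\sigma>0$. Refining the partition in (c) and letting
$A\to\infty$, we get
\begin{equation}\label{ent2}
\int_0^1\sum_af_x(a)\,h\Bigl(\frac{\nu_x(a)}{f_x(a)}\Bigr)dx
+\limsup\frac{\log Q_D}N\ge0.
\end{equation}
For $\theta_1>0$, Jensen's inequality gives
\[
\sum_a\nu_x(a)\log\frac{f_x(a)\theta_1^a}{\nu_x(a)}
\le\nu(x)\log\frac{\hat f_x(\theta_1)}{\nu(x)},
\]
and similarly for $f_x-\nu_x$ and $\theta_2>0$. By \eqref{subpo}, the
integral in \eqref{ent2} is thus at most
\[
\int h(\nu)+\mu\bigl(\sigma(\theta_1-1)+(1-\sigma)(\theta_2-1)
-\rho\log\theta_1-(1-\rho)\log\theta_2\bigr).
\]
Taking $\theta_1\to\rho/\sigma$ and $\theta_2=(1-\rho)/(1-\sigma)$, we
obtain the bound
\[
\int h(\nu)+\mu\bigl(h(\rho)+\rho\log\sigma+(1-\rho)\log(1-\sigma)\bigr).
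\]
Next, $2^D\binom{M/2}D\le(1+2z)^{M/2}z^{-D}$ for every $z>0$. So the
second term in \eqref{ent2} is at most $\mu(\frac12\log(1+2z)-\rho\log
z-h(\rho))$. Adding the two bounds with $z=\sigma/(1-\sigma)$ gives
\eqref{ent}.

\smallskip\emph{Step 4: the greedy set.}
Put
\[
u(x)=\frac1\mu\int_0^x\sum_aa\,\pi_{x'}(a)\,dx',\qquad
y(x)=\frac1\mu\int_0^xw\pi,\qquad X=2y(x_*).
\]
Since $w$ is nonnegative and nondecreasing, \eqref{cross} gives
$X\le\sigma<1$. When vertex $\lfloor xN\rfloor$ is reached, the number of
pairings made is $(u(x)+o(1))M$. So, by (a) and (b), as long as
$u(x)<1/2$,
\[
\pi_x(a)=f_x(a)\theta(x)^a,\qquad\text{where }\theta(x)=\sqrt{1-2u(x)}.
\]
As $\theta^a$ is nonincreasing in $a$, we have $\sum_aa\pi_x(a)\le
w(x)\pi(x)$, and so $u\le y$. By continuity, $u\le y<1/2$ on all of
$[0,x_*]$. On this interval $\pi(x)=\hat f_x(\theta(x))$ is nonincreasing,
and by Jensen's inequality
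\begin{equation}\label{pi}
\pi(x)\ge\theta(x)^{w(x)}\ge(1-2y(x))^{w(x)/2}.
\end{equation}
In particular $X>0$, since otherwise $\pi=1$ on $[0,x_*]$, contrary to
\eqref{cross}.

\smallskip\emph{Step 5: comparison.}
Let $t=\int_0^{x_*}\pi$ and $s(x)=t^{-1}\int_0^x\pi$. Since $w$ is
nondecreasing, $2y(x)\le s(x)X$. Since also $\pi$ is nonincreasing,
Chebyshev's integral inequality gives $Xx_*\le2t$. Put
\[
\beta=-\frac{\log(1-X^2)}{2X},\qquad z(x)=e^{-\beta w(x)}.
\]
Then \eqref{pi} gives $\pi(x)\ge z(x)^{\xi(s(x))}$, and Lemma~\ref{Lnum}
yields
\[
\int_0^{x_*}\log(1+4z)\le\int_0^{x_*}\bigl(\Phi(s(x))\pi(x)+X/5\bigr)dx\le2.725\,t .
\]
On the other hand, $-\log(1-\sigma^2)/2\sigma$ increases with $\sigma$,
and $\sigma\ge X$. So \eqref{ent} gives $\int
h(\nu)\ge\beta\mu\sigma=-\int\nu\log z$. Using the inequality
$\log(1+4z)\ge h(\nu)+\nu\log(4z)$ and then \eqref{cross}, we find
\[
\int_0^{x_*}\log(1+4z)\ge\log4\int_0^{x_*}\nu>2t\log4>2.77\,t .
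\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Learly}]
Consider the event $\ga=k$. Let $m=\min(n,\lfloor Kk\rfloor)$ and
$\ell=\lceil\delta k/10\rceil$, and let $y$ range over the multiples of
$\ell$ up to $m$. For $x<j\le m$, let $Z_y(x,j)$ be the variable of
Lemma~\ref{Lcomp} with $R=[y]$ and $\eps=1/2$. Since $D\le d_R(x)+d_R(j)$,
\begin{equation}\label{e1}
d_{[y]}(x)\le3d_{[y]}(j)+2+2Z_y(x,j).
\end{equation}
By Lemma~\ref{Lcomp}, \eqref{loc} and Markov's inequality, there is
$C_1=C_1(\delta,K)$ such that
\begin{equation}\label{e2}
\sum_y\sum_{x<j\le m}Z_y(x,j)^2\le C_1k^2,
\end{equation}
except on events whose probabilities sum over $k$ to at most $\delta/2$.

Let $\Lambda$ be a large constant, depending on $\delta$ and $K$. Now let
$y\ge0$ be the largest multiple of $\ell$ such that $y\le m$ and $H[y]$
has at most $\Lambda k$ edges. Put $N=\max(y-\ell,0)$. There are boundedly
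many possible values of $y$, so we may take union bounds over them.

If $N>0$, average \eqref{e1} over $j\in(N,y]$ and use \eqref{e2}. This
shows that the squared degrees of $H[N]$ sum to $O(k)=O(N)$. Given its
degrees, $H[N]$ is uniform. Hence, by Lemmas~\ref{Lreg} and~\ref{Lconf},
outside an event of probability $O(k^{-2})$,
\begin{equation}\label{e3}
\ga(H[x])\le2g(x)+\delta k/4\qquad\text{for all }x\le N.
\end{equation}

If $y+\ell\le m$, then $R=[y+\ell]$ spans more than $\Lambda k$ edges.
Average \eqref{e1} for this set over $x\in R$ and use \eqref{e2}. For
large $\Lambda$, this shows that all but $\ell$ vertices $j\in(y+\ell,m]$
have $d_R(j)\ge\Lambda/3K$. Apply Lemma~\ref{Lfm} with $\eps=1/2$ and
$\kappa=4k$, taking all reference sets equal to $R$. The probability that
a given $\ell$-subset of $(y+\ell,m]$ is independent and consists of such
vertices is at most
\[
\exp\Bigl(-\frac12\binom\ell2\frac{\Lambda}{3K(m+4k)}\Bigr)\le2^{-m}e^{-k},
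\]
if $\Lambda$ is large. So, outside an event of probability $O(e^{-k})$, no
independent subset of $(y+\ell,m]$ has more than $2\ell$ vertices.

In either case, an independent set has at most $4\ell$ vertices in
$(N,m]$. Together with \eqref{e3} this proves the lemma, since the
remaining error probabilities are summable in $k$.
\end{proof}

\section{The later vertices (unbounded degrees)}\label{Slate}

Fix $0<\eps\le10^{-3}$. We choose $r_0$ large in terms of $\eps$, and then
$k_0$ large in terms of $\eps$ and $r_0$. A statement involving $k$ holds
\emph{usually} if, for such $r_0$ and $k_0$ and for every $\bd$, the
probability that $\ga\ge k_0$ and the statement fails for $k=\ga$ is at
most $\eps$.

Let $B_r=(2^rk,2^{r+1}k]$. A \emph{level} is an integer $r\ge r_0$ with
$2^{r+1}k<n$. For a level $r$, we make $B_r$ a reference set with
$\kappa_r=2^{r/2}k$, and write
\[
L_r=L_{B_r},\qquad m_r=\min(n,2^{r+2}k).
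\]
A vertex $v\in B_{r+1}$, where $r$ is a level, is called \emph{late}, and
its level is $r(v)=r$. For the other vertices, those with
$v\le2^{r_0+1}k$, we put $r(v)=0$, and we let $L_0=0$. For a set $S$
define
\begin{equation}\label{energy}
\cE(S)=\sum_{u<v\text{ in }S}\bigl(L_{r(u)}(u)+L_{r(v)}(u)\bigr)
=\sum_{v\in S}\ \sum_{u\in S\setminus\{v\}}L_{r(v)}(\min(u,v)).
\end{equation}

\begin{lemma}\label{Lup}
There is $C_0=C_0(\eps,r_0)$ such that usually every independent set $S$
satisfies
\[
\cE(S)\le(2+5\eps)\log2\sum_{v\in S}r(v)+C_0k .
\]
\end{lemma}

\begin{proof}
We have $\sum_v2^{-(1+\eps)r(v)}\le Ck$ for some $C=C(\eps,r_0)\ge1$. By
Lemma~\ref{Lfm}, the expected sum of
\[
\exp\Bigl(\frac{1-\eps}2\cE(S)\Bigr)\prod_{v\in S}2^{-(1+\eps)r(v)}
\]
over all independent sets with $|S|\le k$ is at most $\sum_{j\le
k}(Ck)^j/j!\le(eC)^k$. So, with probability at least $1-e^{-k}$, no term
exceeds $(e^2C)^k$. Take logarithms.
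\end{proof}

Next we show that $L_r$ is nearly nondecreasing. Let $\ell=\lceil\eps
k\rceil$.

\begin{lemma}\label{Lmono}
Usually the following hold for all levels $r$.
\begin{enumerate}
\item[(i)] $L_r(x)\le(1+12\eps)L_r(y)+1$ for all $x<y\le m_r$.
\item[(ii)] There are nondecreasing functions $\lambda_r\ge0$, and numbers
$e_r(x)\ge0$ with $\sum_r\sum_{x\le m_r}e_r(x)\le1$, such that
\begin{align*}
L_r(x)&\le(1+12\eps)\lambda_r(x+2\ell)+1/k+e_r(x),&&x\le2^rk,\\
\lambda_r(x)&\le(1+12\eps)L_r(x)+1/k+e_r(x),&&x\le m_r.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=B_r$ and $x<y$, and let $D$ and $Z$ be as in Lemma~\ref{Lcomp}.
Write $d=d_R(x)$ and $d'=d_R(y)$. If $d>d'$, then $D\le d+d'$ and
$D\le2(|R|-d')$. Hence in all cases
\[
d\le d'+3\eps\min(d',|R|-d')+2(Z+1).
\]
As a function of the degree, \eqref{L} is increasing and
$1/\kappa_r$-Lipschitz on $[0,|R|]$. Raising the degree from $d'$ by
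$3\eps\min(d',|R|-d')$ increases it by $-\log(1-3\eps s)\le6\eps s$, where
\[
s=\frac{\min(d',|R|-d')}{|R|+\kappa_r-d'}\le\min\Bigl(1,\frac{2d'}{|R|+\kappa_r}\Bigr)\le2L_r(y).
\]
Thus
\begin{equation}\label{m1}
L_r(x)\le(1+12\eps)L_r(y)+2(Z+1)/\kappa_r .
\end{equation}
By Lemma~\ref{Lcomp}, the probability that $Z>\kappa_r/4$ for some $x<y\le
m_r$ is at most $m_r^2e^{-\eps\kappa_r/2}$. This is summable over $r$ and
$k$, which gives (i).

For (ii), put $e_r(x,y)=e_r(y,x)=(2(Z+1)/\kappa_r-1/k)_+$. By
Lemma~\ref{Lcomp}, for large $r_0$,
\[
\E(e_r(x,y)\mid\cF_{xy})\le k^{-1}\exp(-\eps2^{r/2}).
\]
Consider the intervals $I=(i\ell,(i+1)\ell]$ contained in $[m_r]$. There
are at most $2^{r+2}/\eps$ of them. Let $e_r(x)$ be the sum, over those
$I$ not containing $x$, of the average of $e_r(x,y)$ over $y\in I$. By
\eqref{loc},
\[
\sum_k\E\Bigl(\sum_r\sum_{x\le m_r}e_r(x);\ \ga=k\Bigr)
\le\frac5\eps\sum_{r\ge r_0}4^{r+2}\exp(-\eps2^{r/2})\le\eps/2 .
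\]
Let $\lambda_r(x)$ be the largest average of $L_r$ over one of these
intervals contained in $[x-1]$, and let it be $0$ if there is none. If
$x\le2^rk$, then one of the intervals lies in $(x,x+2\ell)$. Both
inequalities now follow by averaging \eqref{m1}.
\end{proof}

Call a level $r$ \emph{tame} if $L_r(y)\le\eps r$ for some $y\in B_r$. By
Lemma~\ref{Lmono}(i), usually every tame level satisfies
\begin{equation}\label{tame}
L_r(x)\le2\eps r\quad\text{and}\quad|B_r|-d_{B_r}(x)\ge2^{(1-3\eps)r}k
\qquad\text{for all }x\le2^rk.
\end{equation}
The second inequality follows from the first, since
$|B_r|-d_{B_r}(x)\ge|B_r|e^{-L_r(x)}-\kappa_r$. In the next two lemmas we
work on the events of Lemmas~\ref{Lup} and~\ref{Lmono}, and `usually'
refers to the additional exceptions.

\begin{lemma}\label{Ltame}
Usually no independent set contains more than $\eps k$ late vertices whose
levels are not tame.
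\end{lemma}

\begin{proof}
We first show that usually, for every level $r\ge\sqrt k$ that is not
tame,
\begin{equation}\label{t1}
L_r(u)\ge\eps r/20\qquad\text{for }k+1<u\le m_r .
\end{equation}
Suppose that \eqref{t1} fails, and let $R=B_r$. By Lemma~\ref{Lmono}(i),
every $x\le k+1$ has $L_r(x)\le\eps r/10$, and hence has at least
$\frac12|R|e^{-\eps r/10}$ non-neighbours in $R$. Since $\ga=k$, two such
vertices $x,x'$ are adjacent. Since $r$ is not tame, at most
$2|R|^2e^{-\eps r}$ ordered pairs in $R$ are equal or non-adjacent.

For fixed $x,x'$ and $r$, we bound the probability of this configuration.
Choose adjacent $y,y'\in R$ with $x\not\sim y$ and $x'\not\sim y'$, and
replace the edges $xx',yy'$ by $xy,x'y'$. There are at least
$\frac18|R|^2e^{-\eps r/5}$ choices. In the new graph $y,y'$ is a
non-adjacent pair in $R$, so each graph arises in at most $4|R|^2e^{-\eps
r}$ ways. The probability is therefore at most $32e^{-4\eps r/5}$. Summing
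over $x,x'\le k+1$, $r\ge\sqrt k$ and $k\ge k_0$ proves \eqref{t1}.

Now let $S$ be an independent set of more than $\eps k$ late vertices,
none at a tame level. Each pair $u<v$ in $S$ contributes at least
$r(v)/\sqrt k$ to $\cE(S)$. For $r(v)\ge\sqrt k$ this follows from
\eqref{t1}. Otherwise it holds because $L_{r(u)}(u)\ge1$, as we see from
Lemma~\ref{Lmono}(i) by comparing $u$ with any vertex of $B_{r(u)}$. Since
$r(v)$ is nondecreasing in $v$,
\[
\cE(S)\ge\frac{|S|-1}{2\sqrt k}\sum_{v\in S}r(v).
\]
As $\sum r(v)\ge|S|>\eps k$, this contradicts Lemma~\ref{Lup} for large
$k$.
\end{proof}

The last lemma of this section says that the greedy set is heavy. Its
proof reverses the inequality of Lemma~\ref{Lfm}. For this we must show
that two vertices rarely have almost the same neighbours.

\begin{lemma}\label{Lgr}
Usually, for every tame level $r$,
\[
\sum_{u\in\kgr,\ u\le2^rk}L_r(u)\ge(1-12\eps)\,r\log2 .
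\]
\end{lemma}

\begin{proof}
Fix $k$ and a level $r$. Let $R=B_r$, $m=2^{(1-4\eps)r}$, $\eta=\eps/10$
and $U=e^{-\eta|\ga-k|}$. For $v\in B_{r-1}$ let $A_v=\kgr\cap[v-1]$,
which is determined by $H[v-1]$. Define
\begin{gather*}
q(u)=\frac{|R|-d_R(u)}{|R|+\eps d_R(u)},\qquad
\pi_v=\prod_{u\in A_v}q(u),\qquad
P_v=\sum_{u\in A_v}\frac{d_R(u)}{|R|},\\
Y_v=\min\bigl(d_{B_{r-1}}(v),\ |R|-d_R(v)\bigr),\\
W_v=U\,\one\{|A_v|\le k\}\exp\bigl(-\eta(2m-Y_v)_+-\eps P_v\bigr).
\end{gather*}
Here $\pi_v$ is an observed estimate of the probability that $v$ is
selected. The weight $W_v$ is a smooth cut-off, which changes little under
a switching.

\smallskip\emph{Step 1: $v$ is selected often enough.}
We claim that
\begin{equation}\label{g1}
\E(W_v\pi_v)\le\E(W_v;\ v\in\kgr)+\frac1{|R|}\sum_{v'\in R}
\E\Bigl(W_v\min\Bigl(1,\frac{d_{A_v}(v')}{b_{vv'}}\Bigr)\Bigr),
\end{equation}
where the minimum is taken to be $1$ if $b_{vv'}=0$. Condition on
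$H[v-1]$, and write $A_v=\{u_1,\dots,u_t\}$. Let
\[
Z_i=W_v\,\one\{v\not\sim u_1,\dots,v\not\sim u_{i-1}\}\prod_{j>i}q(u_j).
\]
By telescoping,
\begin{equation}\label{g2}
W_v\pi_v-W_v\one\{v\in\kgr\}
=\sum_iZ_i\bigl(q(u_i)\one\{u_i\sim v\}-(1-q(u_i))\one\{u_i\not\sim v\}\bigr).
\end{equation}
Fix $i$, and put $u=u_i$ and $F=Z_i/(|R|+\eps d_R(u))$. Then
\[
\E(Z_iq(u);\ u\sim v)=\sum_{v'\in R}\E(F;\ u\sim v,\ u\not\sim v').
\]
Divide the weight $F(H)$ equally among the $b_{vv'}$ possible
$(v,v',u)$-switchings. They all preserve $H[v-1]$. A switching with
$z\notin A_v$ does not affect the vertices $u_j$ with $j\ne i$. It changes
$d_R(u)$ by $1$, $Y_v$ by at most $1$, and $\ga$ by at most $2$. Hence
$F(H)\le(1+\eps)F(H^z)$. By Lemma~\ref{Lsw}, these switchings contribute
at most
\[
(1+\eps)\sum_{v'\in R}\E(F;\ u\not\sim v,\ u\sim v')
=\E\bigl(Z_i(1-q(u));\ u\not\sim v\bigr),
\]
which cancels the negative term in \eqref{g2}. The switchings with $z\in
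A_v$ form a fraction at most $\min(1,d_{A_v}(v')/b_{vv'})$ of all.
Moreover, $F\one\{u\sim v\}$ is at most $W_v/|R|$, and it vanishes unless
$u_i$ is the first neighbour of $v$ in $A_v$. Summing over $i$ gives
\eqref{g1}.

\smallskip\emph{Step 2: $b_{vv'}$ is large.}
Fix $v\in B_{r-1}$ and $v'\in R$, and let $C_j$ be the event that $Y_v\ge
m$ and $b_{vv'}=j$. On $C_j$ we also have $a_{vv'}\le j$. So at least
$m-j$ vertices $w\in B_{r-1}$ are adjacent to both $v$ and $v'$, and at
least $m-j-1$ vertices $w'\in R\setminus\{v'\}$ are adjacent to neither.

A $(w,w',v')$-switching does not change $\Gamma(v)$, because $z\sim w'$
forces $z\ne v$. It adds $w$ and $w'$ to $\Delta_{vv'}$, one on each side.
Thus it leads to $C_{j+1}$, where there are at most $(j+1)^2$
possibilities for $(w,w')$. Summing Lemma~\ref{Lsw} over $w$ and $w'$, we
obtain, for $j+1\le m/4$,
\[
\E(U;C_j)\le e^{2\eta}\frac{(j+1)^2}{(m-j-1)^2}\E(U;C_{j+1})\le\frac18\E(U;C_{j+1}).
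\]
Iterating, $\E(U;\ Y_v\ge m,\ b_{vv'}<m/8)\le e^{-m/8}\E U$. When $Y_v<m$
we have $W_v\le e^{-\eta m}U$. Hence
\begin{equation}\label{g3}
\E(W_v;\ b_{vv'}<m/8)\le2e^{-\eta m}\E U .
\end{equation}

\smallskip\emph{Step 3: summation.}
The average of $d_{A_v}(v')$ over $v'\in R$ is $P_v$, and $W_vP_v\le
U/\eps$. With \eqref{g3}, this bounds the last term of \eqref{g1} by $10\E
U/(\eps m)$. At most $k+1$ vertices $v\in\kgr$ have $|A_v|\le k$.
Therefore
\[
\E\sum_{v\in B_{r-1}}W_v\pi_v
\le\Bigl(k+1+\frac{10\cdot2^{r-1}k}{\eps m}\Bigr)\E U\le2^{5\eps r}k\,\E U .
\]
The expectations $\E U$ sum over $k$ to at most $3/\eta$. So, by Markov's
inequality, usually $\sum_vW_v\pi_v\le2^{6\eps r}k$ for all levels $r$.

Suppose that this holds, that $\ga=k$, and that $r$ is tame. At most
$(2m+1)k$ vertices of $B_{r-1}$ have fewer than $2m$ neighbours in
$B_{r-1}$, for otherwise there would be an independent set of more than
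$k$ vertices. By \eqref{tame}, it follows that at least $2^{r-2}k$
vertices $v\in B_{r-1}$ have $Y_v\ge2m$. For these $W_v=e^{-\eps P_v}$, so
one of them satisfies
\[
\eps P_v-\log\pi_v\ge(1-6\eps)r\log2-\log4 .
\]
For $u\in A_v$ we have $d_R(u)/|R|\le2L_r(u)$. Also
$|R|-d_R(u)\ge\kappa_r/\eps$ by \eqref{tame}, whence
\[
\frac1{q(u)}=1+\frac{(1+\eps)d_R(u)}{|R|-d_R(u)}
\le1+(1+\eps)^2\bigl(e^{L_r(u)}-1\bigr)\le e^{(1+\eps)^2L_r(u)} .
\]
Thus $\eps P_v-\log\pi_v\le(1+5\eps)\sum_{u\in A_v}L_r(u)$, and the lemma
follows.
\end{proof}

\section{The proof of the main result}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\eps$, $r_0$ and $C_0$ be as in Section~\ref{Slate}. Choose an
integer $r_1>\max(r_0,(C_0+1)/\eps^2)$, and put $K=2^{r_1+1}$. Take $k_0$
so large that Lemma~\ref{Learly}, with $\delta=\eps$, and
Lemmas~\ref{Lup}--\ref{Lgr} apply. Suppose that $k=\ga\ge k_0$ and that
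the conclusions of these five lemmas hold. We show that
$k\le(2+200\eps)|\kgr|$. The exceptional probability is at most $5\eps$,
so this proves the theorem.

Assume that $k>(2+200\eps)|\kgr|$. From a largest independent set, delete
the late vertices whose levels are not tame. By Lemma~\ref{Ltame}, the
remaining set $S_0$ has at least $(1-\eps)k$ vertices. Put $c=2+100\eps$
and
\[
\varphi(x)=|S_0\cap[x+2\ell]|-c\,g(x),\qquad0\le x\le n .
\]
Let $x_*$ maximize $\varphi$, and let $S=S_0\cap[x_*+2\ell]$. Then
$\varphi(x_*)\ge\varphi(n)\ge40\eps k$. By Lemma~\ref{Learly},
$\varphi(x)\le2\ell+\eps k\le4\eps k$ for $x\le\min(n,Kk)$. So $x_*>Kk$,
and the same lemma shows that $S$ has at least
\[
40\eps k+c\,g(x_*)-2g(Kk)-\eps k\ge\eps k
\]
vertices beyond $Kk$. Hence
\begin{equation}\label{p1}
\sum_{v\in S}r(v)\ge\eps r_1k .
\end{equation}
Moreover, the maximality of $\varphi(x_*)$ means that
\begin{equation}\label{p2}
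|\{u\in S:u>x+2\ell\}|\ge c\,|\{w\in\kgr:x<w\le x_*\}|\qquad\text{for all }x\ge0 .
\end{equation}

Let $v\in S$ be late. Its level $r=r(v)$ is tame. Put $A=\kgr\cap[2^rk]$
and $\lambda=\min(\lambda_r,2\eps r)$. Lemma~\ref{Lgr},
Lemma~\ref{Lmono}(ii) and \eqref{tame} give
\[
(1-12\eps)r\log2\le\sum_{w\in A}L_r(w)\le(1+12\eps)\sum_{w\in A}\lambda(w+2\ell)+2 .
\]
Every $w\in A$ satisfies $w+2\ell<v\le x_*+2\ell$. The function
$u\mapsto\lambda(\min(u,v))$ is nonnegative and nondecreasing, so
\eqref{p2} and summation by parts give
\[
c\sum_{w\in A}\lambda(w+2\ell)\le\sum_{u\in S}\lambda(\min(u,v)).
\]
The term $u=v$ is at most $2\eps r$. By Lemma~\ref{Lmono}(ii), the other
terms sum to at most
\[
(1+12\eps)\sum_{u\in S\setminus\{v\}}L_r(\min(u,v))+2+k\,e_r(v).
\]
Combining these estimates, and using that $r\ge r_0$ is large, we obtain
\begin{align*}
\sum_{u\in S\setminus\{v\}}L_r(\min(u,v))
&\ge c(1-36\eps)r\log2-3\eps r-k\,e_r(v)\\
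&\ge(2+19\eps)r\log2-k\,e_r(v).
\end{align*}
Sum over the late vertices $v\in S$. By \eqref{energy} and the bound on
the sum of the $e_r(v)$,
\[
\cE(S)\ge(2+19\eps)\log2\sum_{v\in S}r(v)-k .
\]
Now Lemma~\ref{Lup} gives $\eps\sum_{v\in S}r(v)\le(C_0+1)k$. This
contradicts \eqref{p1} and the choice of $r_1$.
\end{proof}

\section{Final remarks}

\subsection{The power-law model $\lambda_{ij}/(1+\lambda_{ij})$}
Let the weights $W_i$ be independent, with $\P(W_i>x)=ax^{-\tau}$ for
large $x$, where $0<\tau<2$. Join $i$ and $j$ with probability
$\lambda_{ij}/(1+\lambda_{ij})$, where $\lambda_{ij}=bW_iW_j/n$. This is
the variant in \cite[Section 6.7]{JLN} mentioned in the introduction. With
$k=n^{(2-\tau)/(2+\tau)}$, it is observed there that whp $\go$ is at least
of order $k$ and at most of order $k(\log n)^{\tau/(2+\tau)}$.
Corollary~\ref{Cmix} applies to this model, so the greedy algorithm finds
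at least about half of a largest clique.

The logarithm can also be removed. Whp the $j$th largest weight is
$O((n/j)^{1/\tau})$, uniformly for $j\ge k$. Two vertices with ranks in
$(2^ik,2^{i+1}k]$ are then non-adjacent with probability at least
$q_i=c\min(1,2^{2i/\tau}/k)$. The expected number of $s$-cliques among
these ranks is at most $\bigl(e2^iks^{-1}e^{-q_i(s-1)/2}\bigr)^s$. This is
at most $e^{-s}$ when $s\ge C((i+1)2^{-2i/\tau}k+\log n)$. Summing over
$i\ge0$ gives $\go=O(k)$ whp. Thus both $\go$ and $|\kgr|$ are whp of
order exactly $n^{(2-\tau)/(2+\tau)}$.

\subsection{Open questions}
Theorem~\ref{T1} compares $\go$ with $|\kgr|$, but it gives no closed
formula for either in terms of $\bd$. We do not know whether $\go(G(\bd))$
is asymptotic to a deterministic quantity whenever it tends to infinity.
The compactness argument in Lemma~\ref{Lconf} gives no explicit bound on
$k_0$. Finally, it is natural to ask whether the chromatic number of
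$G(\bd)$ can also be approximated within a factor $2+\eps$ for every
degree sequence.

\end{document}
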